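\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\dist{\mathop{\rm dist}}
\newenvironment{Proof}[1][Proof]{\par\medskip\noindent{\em #1.} \rm}{\hfill$\square$\par\medbreak}

\title{\bf Fractional diffusion-wave equation:\\ inverse inequalities and reachable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the exact reachability problem for the diffusion-wave equation of order $1<\alpha<2$ with Dirichlet boundary control. The final position and velocity on any open set determine the whole control, and no nonzero pair of finite sums of eigenfunctions is reachable. The normal derivative determines the two initial data with a sharp logarithmic modulus, and a single datum through a weighted linear inequality. The reachable positions do not depend on the control time. On an interval they form a weighted Bergman space on a rhombus.
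\end{abstract}

\section{Introduction}
We study observation and control from the boundary for the equation
\begin{equation}
\partial_t^{\alpha}u(t,x)=\triangle u(t,x),\qquad 1<\alpha<2,
\end{equation}
with the Caputo derivative
\[
\partial_t^{\alpha}v(t)=\frac1{\Gamma(2-\alpha)}\int_0^t(t-\tau)^{1-\alpha}v''(\tau)\,d\tau .
\]
Throughout, $\Omega\subset\R^N$ is a bounded connected open set of class $C^2$, $\Gamma_0$ is any nonempty relatively open subset of $\partial\Omega$, $T>0$ is arbitrary and $\Sigma_T=(0,T)\times\Gamma_0$. The free and the controlled problem are
\begin{equation}\label{eq:free}
\begin{cases}
\partial_t^{\alpha}u=\triangle u&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\partial\Omega,\\
u(0)=u_0,\quad u_t(0)=u_1,
\end{cases}
\end{equation}
\begin{equation}\label{eq:control}
\begin{cases}
\partial_t^{\alpha}y=\triangle y&\text{in }(0,T)\times\Omega,\\
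y=f\,{\bf 1}_{\Gamma_0}&\text{on }(0,T)\times\partial\Omega,\\
y(0)=y_t(0)=0.
\end{cases}
\end{equation}
For $u_0\in H^1_0(\Omega)$ and $u_1\in L^2(\Omega)$, Loreti and Sforza \cite{LS1} proved the hidden regularity estimate, or direct inequality,
\begin{equation}\label{eq:direct}
\|\partial_\nu u\|_{L^2(\Sigma_T)}\le CE_0,\qquad E_0:=\|\nabla u_0\|_{L^2(\Omega)}+\|u_1\|_{L^2(\Omega)} .
\end{equation}
In \cite{LS2} they adapted the Hilbert Uniqueness Method (HUM) of Lions \cite{Li} to \eqref{eq:control}. They left open the inverse inequality, and with it the question whether $(y(T),y_t(T))$ can be prescribed.

We answer this question and determine which inverse inequalities hold. Let $\{e_n\}$ be an orthonormal basis of real Dirichlet eigenfunctions of $-\triangle$, with nondecreasing eigenvalues $\lambda_n$, and set
\[
\cG_a=\Big\{w\in L^2(\Omega):\ \|w\|_{\cG_a}^2:=\sum_{n}e^{2a\sqrt{\lambda_n}}|\langle w,e_n\rangle|^2<\infty\Big\},\qquad \cG=\bigcup_{a>0}\cG_a,
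\]
\begin{equation}\label{eq:param}
\gamma=\frac2\alpha,\qquad \mu=\frac{\alpha}{2-\alpha},\qquad \theta=\frac{\pi(2-\alpha)}4 .
\end{equation}
The answer is negative, and it stays negative however fast the Fourier coefficients of the target decay.

\begin{theorem}\label{th:rigid}
Let $f\in L^1(0,T;L^2(\Gamma_0))$ and let $y$ solve \eqref{eq:control}. If $y(T)$ and $y_t(T)$ coincide with elements of $\cG$ on some nonempty open set $U\subset\Omega$, then $f=0$.

In particular, no nonzero pair in $\cG\times\cG$ is reachable, and the restriction of $(y(T),y_t(T))$ to any nonempty open set determines $f$ on the whole of $\Sigma_T$.
\end{theorem}

Accordingly, no linear inverse inequality holds, whatever spectral weights are used. The correct converse of \eqref{eq:direct} is logarithmic.

\begin{theorem}\label{th:log}
There is $C>0$ such that for all nonzero $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ the solution of \eqref{eq:free} satisfies $\partial_\nu u\not\equiv0$ on $\Sigma_T$ and
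\begin{equation}\label{eq:log}
\|u_0\|_{L^2(\Omega)}+\|u_1\|_{H^{-1}(\Omega)}\le\frac{C\,E_0}{\log\big(2+E_0/\|\partial_\nu u\|_{L^2(\Sigma_T)}\big)} .
\end{equation}
The logarithm cannot be replaced by any function $\psi$ with $\psi(s)/\log s\to\infty$ as $s\to\infty$. Moreover, there is no estimate $|\langle u_j,e_n\rangle|\le C\|\partial_\nu u\|_{L^2(\Sigma_T)}$ for any $n\ge1$ and $j\in\{0,1\}$.
\end{theorem}

The obstruction disappears when only one of the two data is present.

\begin{theorem}\label{th:one}
There are $a=a(\Omega,\Gamma_0)>0$ and $C>0$, independent of $T$, such that the solutions of \eqref{eq:free} with data $(w,0)$ or $(0,w)$ in $H^1_0(\Omega)\times L^2(\Omega)$ satisfy
\begin{equation}\label{eq:one}
\sum_n e^{-2a\sqrt{\lambda_n}}|\langle w,e_n\rangle|^2\le Ce^{C/T^{\mu}}\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu u|^2\,d\sigma\,dt .
\end{equation}
The inequality fails for small $a>0$, and the exponent $\mu$ cannot be lowered. If the wave equation is exactly observable from $\Gamma_0$ in time $T_0$, then any $a>\frac{T_0}2\tan\theta$ is admissible.
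\end{theorem}

Note that $\tan\theta\to0$ as $\alpha\to2$, in agreement with the absence of weights for the wave equation. The last result describes the space of reachable positions $\cR_T=\{y(T):f\in L^2(\Sigma_T)\}$.

\begin{theorem}\label{th:reach}
\begin{itemize}
\item[(i)] The space $\cR=\cR_T$ does not depend on $T$. It consists of the weak integrals $\int_\R v_\eta\,d\eta$, where
\begin{equation}\label{eq:helm}
\triangle v_\eta=(i\eta)^\alpha v_\eta\ \text{ in }\Omega,\qquad v_\eta=\varphi(\eta){\bf 1}_{\Gamma_0}\ \text{ on }\partial\Omega,\qquad \varphi\in L^2(\R;L^2(\Gamma_0)).
\end{equation}
For the values of $a$ given by Theorem \ref{th:one}, every $\xi\in\cG_a$ is reached by a control of norm at most $Ce^{C/T^\mu}\|\xi\|_{\cG_a}$.
\item[(ii)] Let $\Omega=(0,\ell)$, $\Gamma_0=\{0,\ell\}$ and $D=\{z\in\C:|\arg z|<\theta,\ |\arg(\ell-z)|<\theta\}$. Then $\cR$ is exactly the set of restrictions to $(0,\ell)$ of the functions $h$ holomorphic in the rhombus $D$ such that
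\[
\int_D|h(z)|^2\dist(z,\partial D)^{\frac2\alpha-2}\,d^2z<\infty .
\]
\end{itemize}
\end{theorem}

We now recall the closest earlier results. Warma \cite{W} proved that the reachable pairs are dense. L\"u and Zuazua \cite{LZ} showed that a time-fractional system cannot be kept at rest for all $t\ge T$, and Kinash and Janno \cite{KJ} recovered the history of a source from data on a time interval. Both are effects of memory that already occur for ordinary differential equations. Theorem \ref{th:rigid} concerns a single instant, and it has no finite dimensional analogue. For vertex controls on graphs, Mehandiratta, Manerikar and Leugering \cite{MML} recently proved that the final positions do not fill the energy space. For the backward problem without control see \cite{FY}.

Uniqueness of the two initial values is studied in \cite{JY,LSY}. Kian, Soccorsi and Triki \cite{KST} obtained a logarithmic estimate for the single initial state of a time-fractional diffusion equation. For waves, the analogue of \eqref{eq:log} needs a large time and is due to Laurent and L\'eautaud \cite{LL}. For the heat equation, the analogues of Theorem \ref{th:one} are in \cite{FZ,EZ}, and the analogue of Theorem \ref{th:reach}(ii) is the theorem of Hartmann and Orsoni \cite{HO}. For the latter we follow the two-step scheme of \cite{O,HO}, namely a Paley--Wiener theorem followed by a separation of singularities.

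\section{Preliminaries}
Functions are complex valued. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $|\cdot|_0$ for that of $L^2(\Gamma_0)$, and $\langle u,v\rangle$ for $\int_\Omega uv\,dx$ and for the bilinear dualities extending it. Powers are principal, and $\widehat g$ is the Laplace transform of $g$. The positive constants $C,c$ may change from line to line.

Let $A=-\triangle$ with $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$, let $D(A^{-1})$ be the dual of $D(A)$, and let $\omega_n=\sqrt{\lambda_n}$. We denote by $\cE$ the space of finite linear combinations of the $e_n$. The operator $Bw=\partial_\nu w|_{\Gamma_0}$ is bounded from $D(A)$ to $L^2(\Gamma_0)$ and has dense range. By the spectral theorem,
\begin{equation}\label{eq:res}
|B(z+A)^{-1}w|_0\le C_\phi\|w\|,\qquad|\arg z|\le\phi<\pi .
\end{equation}

For $b>0$ let $\Phi_b(t)=t^{b-1}/\Gamma(b)$, and let $I^bg=\Phi_b*g$ be the Riemann--Liouville integral. In terms of the Mittag--Leffler functions we set, for $\lambda\in\C$,
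\begin{equation}\label{eq:K}
K_b(t,\lambda)=t^{b-1}E_{\alpha,b}(-\lambda t^\alpha)=\sum_{j\ge0}(-\lambda)^j\Phi_{b+j\alpha}(t),\qquad \widehat K_b(p,\lambda)=\frac{p^{\alpha-b}}{p^\alpha+\lambda}.
\end{equation}
The last formula holds for large $\re p$, and for all $\re p>0$ when $\lambda\ge0$. We have $I^{b'}K_b=K_{b+b'}$ and (see \cite{SY})
\begin{equation}\label{eq:Kb}
|K_b(t,\lambda)|\le\frac{Ct^{b-1}}{1+\lambda t^\alpha},\qquad \lambda\ge0 .
\end{equation}
We write $K_b(t)=K_b(t,A)$. The weak solution of \eqref{eq:free} is $u(t)=K_1(t)u_0+K_2(t)u_1$, see \cite{SY,LS1}.

For $f\in L^1(0,T;L^2(\Gamma_0))$, the solution of \eqref{eq:control} is defined by transposition: $y=-K_\alpha*B^*f\in C([0,T];D(A^{-1}))$, that is,
\begin{equation}\label{eq:y}
\langle y(t),w\rangle=-\int_0^t\!\!\int_{\Gamma_0}f(t-s)\,BK_\alpha(s)w\,d\sigma\,ds,\qquad w\in D(A).
\end{equation}
From \eqref{eq:K} we obtain the weak form of the equation,
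\begin{equation}\label{eq:weak}
\langle y,w\rangle=I^\alpha\Big(\langle y,\triangle w\rangle-\int_{\Gamma_0}f\,Bw\,d\sigma\Big),\qquad w\in D(A^2).
\end{equation}
As a distribution in $\Omega$, therefore, $y$ belongs to $C([0,T];H^{-2}(\Omega))$ and satisfies $y=I^\alpha\triangle y$. Hence $y_t=I^{\alpha-1}\triangle y\in C([0,T];H^{-4}(\Omega))$. This is the meaning of the final state in Theorem \ref{th:rigid}.

We shall use three known facts. The first follows by writing the inverse Laplace transform on a contour made of two rays and an arc of radius $1/t$, cf. \cite[Section 2.6]{ABHN}.

\begin{lemma}\label{le:lap}
Let $b>0$ and $\pi/2<\phi<\pi$. Let $F$ be holomorphic in $|\arg p|<\phi$, with values in a Banach space $X$, and assume $\|F(p)\|_X\le M|p|^{-b}$. Then $F=\widehat g$, where $g$ is real analytic on $(0,\infty)$ and $\|g(t)\|_X\le C(b,\phi)Mt^{b-1}$.
\end{lemma}

The second is finite speed of propagation for the wave equation, in resolvent form.

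\begin{lemma}\label{le:speed}
Let $U\subset\R^N$ be open, $\varphi\in C_c^\infty(U)$ and $0<\delta<\dist({\rm supp}\,\varphi,\R^N\setminus U)$. There are $\varphi_0,\varphi_1\in C_c^\infty(U)$, with $L^2$ norms at most $(1+\delta)\|\varphi\|_{L^2}$, such that for every $k\in\C$
\[
\varphi=(k^2-\triangle)\psi_k+e^{-\delta k}(\varphi_0+k\varphi_1)\qquad\text{for some }\psi_k\in C_c^\infty(U).
\]
\end{lemma}
\begin{Proof}
Let $v_{ss}=\triangle v$ in $\R\times\R^N$, with $v(0)=0$ and $v_s(0)=\varphi$. Take $\psi_k=\int_0^\delta e^{-ks}v(s)\,ds$, $\varphi_0=v_s(\delta)$, $\varphi_1=v(\delta)$, and integrate by parts twice.
\end{Proof}

The third is the observability of the heat equation \cite{LR,FI,FZ}.

\begin{theorem}\label{th:heat}
There is $C_0=C_0(\Omega,\Gamma_0)$ such that
\begin{equation}\label{eq:heat}
\|e^{-\tau A}w\|\le e^{C_0/\tau}\sup_{0<t<\tau}|Be^{-tA}w|_0,\qquad w\in\cE,\quad 0<\tau\le1 .
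\end{equation}
\end{theorem}
Indeed, by \cite{FI,FZ} the heat equation in a $C^2$ domain is null controllable from any open subset, with cost $e^{C/\tau}$. Enlarging $\Omega$ across $\Gamma_0$, controlling from the added part and taking the trace gives a boundary control with a cost of the same form. Then \eqref{eq:heat} follows by duality.

\section{Rigidity of the final state}
The kernels $K_\alpha(t,-k^2)$ and $K_{\alpha-1}(t,-k^2)$, which produce position and velocity, grow exponentially as $k\to+\infty$. The key observation is that one combination of them is bounded in a sector larger than a half-plane.

\begin{lemma}\label{le:key}
For $t>0$ and $|\arg k|\le(\pi+\theta)/2$,
\[
\big|K_{\alpha-1}(t,-k^2)-k^\gamma K_\alpha(t,-k^2)\big|\le C(\alpha)\,t^{\alpha-2}.
\]
\end{lemma}
\begin{Proof}
By \eqref{eq:K} the Laplace transform of this combination is
\[
\frac{p-k^\gamma}{p^\alpha-k^2}=p^{1-\alpha}\,\frac{1-e^\zeta}{1-e^{\alpha\zeta}},\qquad\zeta=\gamma\log k-\log p .
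\]
We have $\frac{\gamma\pi}2+\frac\pi2+\gamma\theta=\frac{2\pi}\alpha$. So for $|\arg p|<\frac\pi2+\frac{\gamma\theta}4$ the point $\zeta$ lies in the strip $|\im\zeta|\le\frac{2\pi}\alpha-\frac{\gamma\theta}4$. In this strip the last quotient has only a removable singularity, at $0$, and it is bounded because $\alpha>1$. Apply Lemma \ref{le:lap} with $b=\alpha-1$.
\end{Proof}

We also need a unique continuation property. Results of this kind are known \cite{LN}. We give a short proof for distributions, based on the subordination kernel, cf. \cite{Ba}.

\begin{lemma}\label{le:uc}
Let $y\in C([0,T];H^{-2}(\Omega))$ satisfy $y=I^\alpha\triangle y$. If $y=0$ on $[0,T]\times U$ for a nonempty open set $U\subset\Omega$, then $y=0$.
\end{lemma}
\begin{Proof}
For $|\arg s|<\theta$ let $\Psi_s(t)=\frac1{2\pi i}\int_{\re p=1}e^{pt-sp^{\alpha/2}}p^{-2}\,dp$. This function is holomorphic in $s$ and satisfies $I^\alpha\partial_s^2\Psi_s=\Psi_s$. Also $\Psi_s\to\Phi_2$ uniformly on $[0,T]$ as $s\to0^+$.

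Fix $t$ and put $Y(s)=(\Psi_s*y)(t)$. Then $Y''(s)=(\partial_s^2\Psi_s*I^\alpha\triangle y)(t)=\triangle Y(s)$. Thus, for $s>0$, the distribution $(\eta,x)\mapsto Y(s+i\eta)(x)$ is harmonic in $\{|\eta|<s\tan\theta\}\times\Omega$. It vanishes for $x\in U$, hence everywhere. Letting $s\to0^+$ gives $I^2y(t)=0$ for all $t$.
\end{Proof}

In the next result no boundary condition is imposed on $y$.

\begin{theorem}\label{th:local}
Let $U\subset\Omega$ be open and let $y\in C([0,T];H^{-2}(U))$ satisfy $y=I^\alpha\triangle y$. If $y(T)=\xi_0$ and $y_t(T)=\xi_1$ in $U$, with $\xi_0,\xi_1\in\cG$, then $y=0$ on $[0,T]\times U$.
\end{theorem}
\begin{Proof}
Consider the entire functions with values in $H^{-2}(U)$
\begin{align*}
P(z)&=\int_0^TK_\alpha(t,-z)\,y(T-t)\,dt=\sum_{j\ge0}z^jI^{(j+1)\alpha}y(T),\\
Q(z)&=\int_0^TK_{\alpha-1}(t,-z)\,y(T-t)\,dt=\sum_{j\ge0}z^jI^{(j+1)\alpha-1}y(T).
\end{align*}
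From $I^\alpha\triangle y=y$ and $I^{\alpha-1}\triangle y=y_t$ we get $(\triangle-z)P=\xi_0$ and $(\triangle-z)Q=\xi_1$ in $U$. Therefore $R(k)=k^{-\gamma}Q(k^2)-P(k^2)$ solves
\begin{equation}\label{eq:R}
(k^2-\triangle)R(k)=\xi_0-k^{-\gamma}\xi_1\qquad\text{in }U .
\end{equation}
By Lemma \ref{le:key}, $\|R(k)\|_{H^{-2}(U)}\le C|k|^{-\gamma}$ for $|\arg k|<(\pi+\theta)/2$. By Lemma \ref{le:lap}, $R=\widehat r$, where $r$ is real analytic on $(0,\infty)$ and $O(s^{\gamma-1})$.

A second solution of \eqref{eq:R}, for $\re k>0$, is
\[
\widehat W(k)=(k^2+A)^{-1}(\xi_0-k^{-\gamma}\xi_1),
\]
where $W=W_0-I^\gamma W_1$ and $W_j(s)=A^{-1/2}\sin(s\sqrt A)\xi_j$. Since $\xi_j\in\cG$, the $L^2(\Omega)$-valued functions $W_j$ are holomorphic in a strip around $\R$. The formula
\[
I^\gamma W_1(s)=s^\gamma\int_0^1\Phi_\gamma(1-\tau)W_1(\tau s)\,d\tau
\]
then shows that $W$ is real analytic on $(0,\infty)$.

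Let $h=r-W|_U$ and $\varphi\in C_c^\infty(U)$. Since $(k^2-\triangle)\widehat h(k)=0$ in $U$, Lemma \ref{le:speed} gives
\[
k^{-1}\langle\widehat h(k),\varphi\rangle=e^{-\delta k}\langle\widehat h(k),k^{-1}\varphi_0+\varphi_1\rangle,\qquad\re k>0 .
\]
The left side is the Laplace transform of $I^1\langle h,\varphi\rangle$. The right side is the transform of a function vanishing on $(0,\delta)$. Hence $\langle h,\varphi\rangle=0$ on $(0,\delta)$, and by analyticity on $(0,\infty)$. We have proved that
\begin{equation}\label{eq:RW}
R(k)=(k^2+A)^{-1}(\xi_0-k^{-\gamma}\xi_1)\quad\text{in }U,\qquad\re k>0 .
\end{equation}

Let $\lambda$ be an eigenvalue of $A$ and $\Pi_\lambda$ the projection on its eigenspace. Multiply \eqref{eq:RW} by $k^2+\lambda$ and let $k\to\pm i\sqrt\lambda$. As $R$ is holomorphic at these points,
\[
\Pi_\lambda\xi_0=\lambda^{-1/\alpha}e^{\mp i\pi/\alpha}\,\Pi_\lambda\xi_1\qquad\text{in }U
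\]
for both signs. Since $\sin(\pi/\alpha)\ne0$, both projections vanish in $U$. This holds for every $\lambda$, so $R=0$ by \eqref{eq:RW}.

Thus $Q(z)=z^{1/\alpha}P(z)$ for $z>0$. The function $z^{1/\alpha}$ is not meromorphic at $0$, so $P=0$. This means that $\int_0^Tt^{j\alpha}\,t^{\alpha-1}y(T-t)\,dt=0$ for all $j\ge0$. Polynomials in $t^\alpha$ are dense in $C([0,T])$, and we conclude that $y=0$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:rigid}]
By Theorem \ref{th:local} and Lemma \ref{le:uc}, $y(t)$ vanishes as a distribution in $\Omega$ for every $t$. By \eqref{eq:Kb} the operators $AK_{\alpha+1}(t)$ are uniformly bounded, so $I^1y=-K_{\alpha+1}*B^*f$ takes values in $L^2(\Omega)$. Hence $I^1y=0$, and $y=0$ also in $D(A^{-1})$. Now \eqref{eq:weak} gives $\int_{\Gamma_0}f(t)Be_n\,d\sigma=0$ for all $n$ and almost all $t$. Since $B\cE$ is dense in $L^2(\Gamma_0)$, we get $f=0$.
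\end{Proof}

\begin{corollary}\label{co:dense}
For every $n_0$, the normal derivatives of the solutions of \eqref{eq:free} with $u_0,u_1\in{\rm span}\{e_n:n>n_0\}$ are dense in $L^2(\Sigma_T)$.
\end{corollary}
\begin{Proof}
Let $g\in L^2(\Sigma_T)$ annihilate them. Put $\check g(t)=g(T-t)$ and $f=I^{2-\alpha}\check g$. Then $y=-K_2*B^*\check g$ and $y_t=-K_1*B^*\check g$, so $\langle y(T),e_n\rangle=\langle y_t(T),e_n\rangle=0$ for $n>n_0$. Thus $y(T),y_t(T)\in\cE\subset\cG$. Theorem \ref{th:rigid} gives $f=0$, and so $g=0$.
\end{Proof}

\begin{remark}\rm
For $\xi_0=\xi_1=0$, Theorem \ref{th:local} says that a nonzero solution starting from rest in $U$ cannot be at rest in $U$ at the final instant, whatever is done outside $U$. This is false for $\alpha=2$, by travelling waves. It is also false for $\alpha=1$, by Tychonoff solutions with compact support in time.

If $u_0,u_1\in\cG$, then $u(T),u_t(T)\in\cG$. By Theorem \ref{th:rigid}, no nonzero control steers such data to zero position and velocity.
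\end{remark}

\section{Inverse inequality for $u_0\in H^1_0(\Omega)$ and $u_1\in L^2(\Omega)$}
We begin with two lemmas, one for the estimate and one for its optimality. Fix
\[
\frac\pi4<\phi_1<\frac{\pi\alpha}4,\qquad\frac\alpha2<\beta<1,
\]
and note that $\gamma\beta>1$. For $u_0,u_1\in\cE$ with $E_0\le1$ put $g=Bu$ and
\[
G(k)=B(k^2+A)^{-1}(k^\gamma u_0+u_1),\qquad|\arg k|<\pi .
\]
Then $\widehat g(p)=p^{\alpha-2}G(p^{\alpha/2})$. By \eqref{eq:res}, if $\arg k$ stays away from $\pm\pi/2$, then
\begin{equation}\label{eq:G}
|G(k)|_0\le C(1+|k|)^\gamma .
\end{equation}

\begin{lemma}\label{le:small}
If $\|g\|_{L^2(\Sigma_T)}\le e^{-L}$ with $L\ge1$, then for all $r>0$
\[
|G(re^{\pm i\phi_1})|_0\le C(1+r)^2\Big(e^{-cL}+e^{-cL^{1-\beta}r^{\gamma\beta}}\Big).
\]
\end{lemma}
\begin{Proof}
Since $\frac\pi{2\beta}<\frac\pi\alpha$, the function $H(p)=(1+p)^{-1}G(p^{\alpha/2})$ is holomorphic and bounded by $C$ in $|\arg p|<\frac\pi{2\beta}$. By \eqref{eq:Kb}, $|g(t)|_0\le C\|Au(t)\|\le C$ for $t\ge T$. Splitting the Laplace integral at $T$, and using $\gamma\phi_1<\pi/2$, we get
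\[
|H(p)|_0\le C|\widehat g(p)|_0\le Ce^{-cL},\qquad|\arg p|\le\gamma\phi_1,\quad|p|\ge L/2 .
\]
This proves the claim for $r^\gamma\ge L$.

Let $\zeta=(p/L)^\beta$ and $\eta=\frac{1-\zeta}{1+\zeta}$. As a function of $\eta$, $|H|_0$ is at most $C$ in the unit disc. It is at most $Ce^{-cL}$ in a disc $|\eta|\le\eta_0$, with $\eta_0>0$ independent of $L$. The three circles theorem gives $|H|_0\le Ce^{-cL(1-|\eta|^2)}$. If $|p|\le L$ and $\arg p=\pm\gamma\phi_1$, then
\[
1-|\eta|^2=\frac{4\re\zeta}{|1+\zeta|^2}\ge c\,(|p|/L)^\beta .
\]
With $|p|=r^\gamma$ this proves the claim for $r^\gamma\le L$.
\end{Proof}

\begin{lemma}\label{le:opt}
Let $b\in\{1,\alpha,2\}$.
\begin{itemize}
\item[(i)] For each $w\in C_c^\infty(\Omega)$ there is $c>0$ such that $\|BK_bw\|_{L^2(\Sigma_T)}=O(e^{-c/T^\mu})$ as $T\to0$.
\item[(ii)] For fixed $T$ there are $w_m\in C_c^\infty(\Omega)$, $m\ge1$, such that
\[
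\|w_m\|=1,\qquad\|\nabla w_m\|\le Cm,\qquad\|BK_bw_m\|_{L^2(\Sigma_T)}\le Ce^{-m}.
\]
\end{itemize}
\end{lemma}
\begin{Proof}
Let $\varphi$ be smooth and supported in a fixed compact subset of $\Omega$. Since $B$ vanishes on $C_c^\infty(\Omega)$, Lemma \ref{le:speed} yields
\[
B(k^2+A)^{-1}A^m\varphi=(-k^2)^mB(k^2+A)^{-1}\varphi=(-k^2)^me^{-\delta k}B(k^2+A)^{-1}(\varphi_0+k\varphi_1).
\]
Take $k=p^{\alpha/2}$ with $\re p\ge1$, so that $\re k\ge c|k|$. By \eqref{eq:res}, the Laplace transform of $BK_bA^m\varphi$ is bounded by $C(C_1m)^{2m}e^{-c|p|^{\alpha/2}}\|\varphi\|$, where $0^0=1$. Inverting on the line $\re p=\sigma$, we get
\begin{equation}\label{eq:opt}
|BK_b(t)A^m\varphi|_0\le C(C_1m)^{2m}e^{\sigma t-c\sigma^{\alpha/2}}\|\varphi\|,\qquad t>0,\quad\sigma\ge1 .
\end{equation}
The choice $m=0$ and $\sigma^{1-\alpha/2}=c/(2T)$ gives (i).

For (ii), take real cut-off functions $\chi_m$ supported in a fixed closed ball in $\Omega$ and equal to $1$ on a fixed smaller ball. They can be chosen with derivatives of order $j\le4m$ bounded by $(Cm)^j$, see \cite[Theorem 1.4.2]{H}. Let $\Lambda=eC_1$ and $\varphi=e^{i\Lambda mx_1}\chi_m$. Then
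\[
\|A^{1/2}\varphi\|\ge\Lambda m\|\varphi\|,\qquad\|A^{2m}\varphi\|\le(Cm)^{4m}\|\varphi\|.
\]
Since $s\mapsto\log\|A^s\varphi\|$ is convex,
\[
\|A^m\varphi\|\ge(\Lambda m)^{2m}\|\varphi\|,\qquad
\frac{\|A^{m+1/2}\varphi\|}{\|A^m\varphi\|}\le\Big(\frac{\|A^{2m}\varphi\|}{\|A^m\varphi\|}\Big)^{\frac1{2m}}\le Cm .
\]
Take $w_m=A^m\varphi/\|A^m\varphi\|$ and use \eqref{eq:opt} with $\sigma=1$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:log}]
To prove \eqref{eq:log} and the nonvanishing of $\partial_\nu u$, it suffices to find $L_0$ and $C$ such that
\begin{equation}\label{eq:goal}
E_0\le1,\quad\|g\|_{L^2(\Sigma_T)}\le e^{-L},\quad L\ge L_0\quad\Longrightarrow\quad\|u_0\|+\|A^{-1/2}u_1\|\le C/L .
\end{equation}
By \eqref{eq:direct} and density we may assume $u_0,u_1\in\cE$. Put
\[
c_n^\pm=(\pm i\omega_n)^\gamma\langle u_0,e_n\rangle+\langle u_1,e_n\rangle .
\]
Since $c_n^+-c_n^-=2i\sin(\pi/\alpha)\,\omega_n^\gamma\langle u_0,e_n\rangle$, we have
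\begin{equation}\label{eq:cn}
|\langle u_0,e_n\rangle|+|\langle u_1,e_n\rangle|\le C(|c_n^+|+|c_n^-|).
\end{equation}
Let $\rho=2^j\omega_1\le\varepsilon L$, where $j\ge0$ is an integer and $\varepsilon>0$ will be chosen small. We estimate
\[
X_\rho=\Big(\sum_{\rho\le\omega_n<2\rho}|c_n^+|^2\Big)^{1/2}.
\]

Let $\tau=2^{-j}$, $m=\lceil\rho+\log L\rceil$, $s>0$ and $\tau\le t\le2\tau$. In the sector $\phi_1\le\arg k\le2\pi/3$ we have $\re k^2\le-c|k|^2$, because $\phi_1>\pi/4$. The sum of the residues of $k^{m+1}e^{sk+tk^2}G(k)$ in this sector is $\frac12Be^{-tA}w$, where
\[
w=\sum_n(i\omega_n)^me^{is\omega_n}c_n^+e_n .
\]
We apply the residue theorem, using \eqref{eq:G} on the ray $\arg k=2\pi/3$ and Lemma \ref{le:small} on the ray $\arg k=\phi_1$. This gives
\begin{equation}\label{eq:rays}
|Be^{-tA}w|_0\le C\int_0^\infty r^m(1+r)^3\Big(e^{-sr/2}+e^{sr-cr^2/\rho-cL}+e^{sr-cL^{1-\beta}r^{\gamma\beta}}\Big)dr .
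\end{equation}
On the other hand, \eqref{eq:heat} applied to $e^{-\tau A}w$ gives
\begin{equation}\label{eq:block}
\rho^mX_\rho\le e^{8\omega_1\rho}\|e^{-2\tau A}w\|\le e^{C_2\rho}\sup_{\tau\le t\le2\tau}|Be^{-tA}w|_0,\qquad C_2=8\omega_1+\frac{C_0}{\omega_1}.
\end{equation}
Choose $\Lambda=e^{C_2+1}$ and $s=4\Lambda m/\rho\ge4$. Then
\[
r^m\le(\rho/\Lambda)^me^{sr/4},\qquad(1+r)^3\le Ce^{sr/8},\qquad e^{C_2\rho}\Lambda^{-m}\le e^{-m}\le e^{-\rho}/L,
\]
the first because $x\le e^x$ for $x=\Lambda r/\rho$. From \eqref{eq:rays} and \eqref{eq:block} we obtain
\[
X_\rho\le\frac{Ce^{-\rho}}L\int_0^\infty e^{-sr/8}\Big(1+e^{2sr-cr^2/\rho-cL}+e^{2sr-cL^{1-\beta}r^{\gamma\beta}}\Big)dr .
\]
The bracket is uniformly bounded if $\varepsilon$ is small and $L_0$ is large. Indeed, in that case
\[
2sr-cr^2/\rho\le s^2\rho/c\le C(\rho+\log^2L)\le cL .
\]
Moreover $s\le C\log L$, so $cL^{1-\beta}\ge s^{\gamma\beta}$. The last exponent is then at most $2sr-(sr)^{\gamma\beta}$, which is bounded above because $\gamma\beta>1$.

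Hence $X_\rho\le Ce^{-\rho}/L$. The conjugate sector gives the same bound for $c_n^-$. We sum over $j$ and use \eqref{eq:cn}: the modes with $\omega_n\le\varepsilon L$ contribute at most $C/L$ to $\|u_0\|+\|A^{-1/2}u_1\|$. The other modes contribute at most $E_0/(\varepsilon L)$. This proves \eqref{eq:goal}.

For optimality, take the data $(w_m,0)$ from Lemma \ref{le:opt} with $b=1$. The left side of \eqref{eq:log} equals $1$, while $\omega_1\le E_0\le Cm$ and $E_0/\|\partial_\nu u\|_{L^2(\Sigma_T)}\ge ce^m$. With $\psi$ in place of the logarithm, the right side would tend to $0$.

Finally, take $u_j=e_n$ and the other datum equal to zero. By Corollary \ref{co:dense} we can add data in ${\rm span}\{e_l:l>n\}$ so as to make $\|\partial_\nu u\|_{L^2(\Sigma_T)}$ arbitrarily small, while $\langle u_j,e_n\rangle=1$.
\end{Proof}

\begin{remark}\rm
We can now identify the HUM space $F$ of \cite{LS2}. Up to signs and time reversal, the adjoint state with data $w_0,w_1\in C_c^\infty(\Omega)$ is $v=K_{\alpha-1}w_0+K_\alpha w_1$, and $F$ is the completion of these data for $\|Bv\|_{L^2(\Sigma_T)}$. The trace is continuous in time, since $BK_{\alpha-1}w_0=-BK_{2\alpha-1}Aw_0$.

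The function $I^{2-\alpha}v$ solves \eqref{eq:free} with data $(w_0,w_1)$. By Theorem \ref{th:log}, $\|Bv\|_{L^2(\Sigma_T)}$ is therefore a norm, which is the uniqueness property required in \cite{LS2}. If $f(T-\cdot)$ annihilates all the traces $Bv$, then \eqref{eq:y} and its time derivative give $y(T)=y_t(T)=0$ in $\Omega$, so $f=0$. Hence the trace map is an isometry of $F$ onto the whole of $L^2(\Sigma_T)$.
\end{remark}

\section{Inverse inequality for a single datum}
For $w\in\cE$ let $F_w(z)=B(z+A)^{-1}w$. In this section constants do not depend on $T$ unless indicated. The following lemma turns a bound for $F_w$ on a vertical line into a bound in any sector avoiding the negative axis.

\begin{lemma}\label{le:ext}
There are $a,C$, depending only on $\Omega$ and $\Gamma_0$, with the following property. If $\kappa\ge1$ and $|F_w(z)|_0\le M|z|$ for $\re z=\kappa$, then
\begin{align}
\|e^{-a\sqrt A}w\|&\le CMe^{C\sqrt\kappa},\label{eq:ext1}\\
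|F_w(z)|_0&\le C_\phi Me^{C\sqrt{\kappa+|z|}},\qquad|\arg z|\le\phi<\pi .\label{eq:ext2}
\end{align}
\end{lemma}
\begin{Proof}
Let $h(t)=Be^{-tA}w$. Inverting $z^{-3}F_w(z)$ on $\re z=\kappa$ gives $|I^3h(t)|_0\le Me^{\kappa t}$. Let $0<\tau\le1$, and let $\chi\in C^3([0,\infty))$ vanish for $t\ge2\tau$. Three integrations by parts give
\begin{equation}\label{eq:test}
\Big|\int_0^\infty\chi h\,dt\Big|_0\le2Me^{2\kappa\tau}\sup|\chi'''| .
\end{equation}
Choose $0\le\chi_0\in C_c^\infty(0,\tau)$ with integral $1$ and $|\chi_0'''|\le C\tau^{-4}$, and put $\widetilde w=\int\chi_0(s)e^{-sA}w\,ds$. Then $Be^{-tA}\widetilde w=\int\chi_0(s-t)h(s)\,ds$. From \eqref{eq:heat} and \eqref{eq:test} we get
\begin{equation}\label{eq:smooth}
\|e^{-2\tau A}w\|\le\|e^{-\tau A}\widetilde w\|\le CMe^{C/\tau+2\kappa\tau}.
\end{equation}
Take $\tau=(\kappa+j^2)^{-1/2}$ for an integer $j\ge1$. It follows that the part of $w$ with $j-1<\omega_n\le j$ has norm at most $CMe^{C(\sqrt\kappa+j)}$. Summing over $j$ gives \eqref{eq:ext1} for $a$ large.

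Next let $\tau=(\kappa+|z|)^{-1/2}$. Take $\chi_1$ equal to $1$ on $[0,\tau]$ and to $0$ on $[2\tau,\infty)$, with $|\chi_1^{(j)}|\le C\tau^{-j}$ for $j\le3$. An integration by parts gives
\[
F_w(z)=\int_0^{2\tau}\chi_1(t)e^{-zt}h(t)\,dt-\int_\tau^{2\tau}\chi_1'(t)e^{-zt}B(z+A)^{-1}e^{-tA}w\,dt .
\]
Estimate the first term by \eqref{eq:test}. Estimate the second by \eqref{eq:res} and by \eqref{eq:smooth} with $\tau/2$ in place of $\tau$. Since $(\kappa+|z|)\tau=1/\tau$, both are at most $C_\phi Me^{C/\tau}$.
\end{Proof}

\begin{theorem}\label{th:kernel}
Let $a$ be as in Lemma \ref{le:ext}. For $b\in\{1,\alpha,2\}$, $T>0$ and $w\in\cE$,
\begin{align}
\|e^{-a\sqrt A}w\|&\le Ce^{C/T^\mu}\|BK_bw\|_{L^2(\Sigma_T)},\label{eq:obs}\\
\|BK_\alpha w\|_{L^2(\Sigma_\infty)}&\le C_T\|BK_\alpha w\|_{L^2(\Sigma_T)} .\label{eq:inf}
\end{align}
Assume that the solutions of the wave equation with zero Dirichlet values satisfy
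\begin{equation}\label{eq:wave}
\|\nabla v(0)\|+\|v_t(0)\|\le C\|\partial_\nu v\|_{L^2(\Sigma_{T_0})}.
\end{equation}
Then \eqref{eq:obs} holds for every $a>\frac{T_0}2\tan\theta$, with $C$ depending on $a$.
\end{theorem}
\begin{Proof}
We may assume $T\le1$. Let $g=BK_bw$, so that $\widehat g(p)=p^{\alpha-b}F_w(p^\alpha)$. For $\sigma\ge2$ put $M=\|e^{-\sigma t}g\|_{L^2(\Sigma_\infty)}$, which is finite. By the Cauchy--Schwarz inequality and $b<2\alpha$,
\begin{equation}\label{eq:half}
|F_w(p^\alpha)|_0\le M|p|^\alpha,\qquad\re p\ge2\sigma .
\end{equation}
Since $\alpha>1$, the image of this half-plane under $p\mapsto p^\alpha$ contains the line $\re z=\kappa$, where $\kappa=(2\sigma/\cos\frac\pi{2\alpha})^\alpha$. So Lemma \ref{le:ext} applies.

Fix $\phi_2\in(\frac\pi2,\frac\pi\alpha)$. The poles of $\widehat g$ lie on the rays $\arg p=\pm\pi/\alpha$, so we can invert the Laplace transform along $p=1+re^{\pm i\phi_2}$, $r\ge0$. By \eqref{eq:ext2}, for $t\ge T$,
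\[
|g(t)|_0\le CMe^{t+C\sigma^{\alpha/2}}\int_0^\infty e^{-crt+Cr^{\alpha/2}}dr\le CMe^{t+C\sigma^{\alpha/2}+CT^{-\mu}} .
\]
Here we used $\alpha<2$. Splitting the integral that defines $M$ at $t=T$, we get
\[
M\le\|g\|_{L^2(\Sigma_T)}+CM\exp\Big(-\frac{\sigma T}2+C\sigma^{\alpha/2}+CT^{-\mu}\Big).
\]
Take $\sigma=\Lambda T^{-1-\mu}$. The exponent becomes $(-\Lambda/2+C\Lambda^{\alpha/2}+C)T^{-\mu}$. For a large $\Lambda$, independent of $T$, the last term is thus at most $M/2$. Hence
\[
M\le2\|g\|_{L^2(\Sigma_T)},\qquad\sqrt\kappa\le CT^{-\mu}.
\]
Now \eqref{eq:ext1} gives \eqref{eq:obs}, and \eqref{eq:ext2} gives
\begin{equation}\label{eq:Fall}
|F_w(z)|_0\le C_\phi\,e^{CT^{-\mu}+C\sqrt{|z|}}\,\|g\|_{L^2(\Sigma_T)},\qquad|\arg z|\le\phi<\pi .
\end{equation}

If $b=\alpha$, then $\widehat g$ is bounded near $0$ and we can invert along $p=re^{\pm i\phi_2}$. By \eqref{eq:Fall}, $|g(t)|_0\le C_T\,t^{-1}\|g\|_{L^2(\Sigma_T)}$ for $t\ge T$. This proves \eqref{eq:inf}.

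Finally assume \eqref{eq:wave}, and let $a>\frac{T_0}2\tan\theta=\frac{T_0}2\cot\frac{\pi\alpha}4$. There is $\phi_3<\frac{\pi\alpha}2$ such that the segment $s=a+i\eta$, $|\eta|\le T_0/2$, lies in $|\arg s|<\phi_3/2$. On the rays $\arg z=\pm\phi_3$ we have
\[
|F_w(z)|_0\le Ce^{CT^{-\mu}}(1+|z|)\|g\|_{L^2(\Sigma_T)} .
\]
This follows from \eqref{eq:half} when $\re z^{1/\alpha}\ge2\sigma$. Otherwise $|z|\le C\sigma^\alpha$, and it follows from \eqref{eq:Fall}.

In the sector $S=\{|\arg(-z)|\le\pi-\phi_3\}$, which is bounded by these rays, $|e^{-s\sqrt{-z}}|\le e^{-c\sqrt{|z|}}$. By the residue theorem,
\[
|Be^{-s\sqrt A}w|_0=\Big|\frac1{2\pi i}\int_{\partial S}e^{-s\sqrt{-z}}F_w(z)\,dz\Big|_0\le Ce^{CT^{-\mu}}\|g\|_{L^2(\Sigma_T)} .
\]
The function $v(\eta)=e^{-(a+i\eta)\sqrt A}w$ solves the wave equation. Applying \eqref{eq:wave} on $(-T_0/2,T_0/2)$ gives \eqref{eq:obs}.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:one}]
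Inequality \eqref{eq:one} is \eqref{eq:obs} for $b=1,2$, extended by density through \eqref{eq:direct}. Lemma \ref{le:opt}(i) shows that the constant is at least $e^{c/T^\mu}$ for small $T$. For the functions of Lemma \ref{le:opt}(ii), Jensen's inequality gives
\[
\|e^{-a\sqrt A}w_m\|\ge e^{-a\|\nabla w_m\|}\ge e^{-aCm}.
\]
So \eqref{eq:one} fails when $aC<1$.
\end{Proof}

\section{Reachability results}
Let $q=\gamma-2\in(-1,0)$. For a domain $V\subset\C$ let $\cA(V)$ be the space of holomorphic functions in $L^2(V,\dist(z,\partial V)^q\,d^2z)$. The rhombus $D$ is the intersection of the four half-planes
\[
V_{1,2}=\{z:\re(e^{\pm i\pi\alpha/4}z)>0\},\qquad V_{3,4}=\ell-V_{1,2}.
\]
We first prove a separation of singularities. For the unweighted case see \cite{HO}. Our argument uses a pseudoanalytic extension in the sense of Dyn'kin \cite{Dy}.

\begin{lemma}\label{le:sep}
$\cA(D)=\sum_{j=1}^4\cA(V_j)|_D$.
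\end{lemma}
\begin{Proof}
Let $d$ and $d_j$ be the distances to $\partial D$ and $\partial V_j$. In $D$ we have $d=\min_id_i$, hence $d^q\le\sum_id_i^q$. Let $h\in\cA(V_j)$. We use the mean value inequality for $|h|^2$ on the disc of centre $z$ and radius $d_j(z)/2$, and then Fubini's theorem:
\[
\int_D|h|^2d_i^q\,d^2z\le C\int_{V_j}\frac{|h(\zeta)|^2}{d_j(\zeta)^2}\int_{|z-\zeta|<d_j(\zeta)}d_i(z)^q\,d^2z\,d^2\zeta\le C\int_{V_j}|h|^2d_j^q\,d^2\zeta .
\]
The last step holds because $-1<q<0$. Thus $h|_D\in\cA(D)$.

Conversely, let $h\in\cA(D)\subset L^2(D)$ and let $H\in H^1(D)$ be a primitive of $h$. Move the centre of $D$ to the origin and let $|\cdot|_D$ be the norm whose unit ball is $D$. The map $z\mapsto z^*=z/|z|_D^2$ is bi-Lipschitz on $\{\frac12\le|z|_D\le2\}$ and fixes each point of $\partial D$. Extend $H$ outside $D$ by $\chi(z)H(z^*)$, where $\chi\in C_c^\infty(2D)$ equals $1$ near $\overline D$. The extension belongs to $H^1(\C)$, has compact support, and its gradient is in $L^2(\C,d^q)$.

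The function $g=\bar\partial H$ vanishes in $D$, and in $D$ we have
\[
h=\partial H={\cal S}g,\qquad{\cal S}g(z)=-\frac1\pi\,{\rm p.v.}\!\int\frac{g(\zeta)}{(z-\zeta)^2}\,d^2\zeta ,
\]
where ${\cal S}$ is the Beurling transform. Outside $D$,
\[
\max_j\dist(\zeta,V_j)\ge c(|\zeta|_D-1)\ge c\,d(\zeta).
\]
Split $g=\sum_jg_j$ according to the first index at which this maximum is attained. Then $g_j=0$ in $V_j$, and $g_j\in L^2(\C,d_j^q)$ because $q<0$. Since $|q|<1$, $d_j^q$ is a Muckenhoupt $A_2$ weight, so ${\cal S}$ is bounded on $L^2(\C,d_j^q)$ by \cite{CF}. Hence ${\cal S}g_j\in\cA(V_j)$, and $h=\sum_j{\cal S}g_j$ in $D$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:reach}]
(i) By \eqref{eq:y} and the Hahn--Banach theorem, $\xi\in D(A^{-1})$ is reached by a control of norm at most $M$ if and only if
\begin{equation}\label{eq:dual}
|\langle\xi,w\rangle|\le M\|BK_\alpha w\|_{L^2(\Sigma_T)}\qquad\text{for all }w\in\cE .
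\end{equation}
The statement about $\cG_a$ now follows from \eqref{eq:obs} with $b=\alpha$. By \eqref{eq:inf} and Plancherel's theorem, for every $T$ the norm in \eqref{eq:dual} is equivalent to
\[
\Big(\int_\R\big|F_w\big((i\eta)^\alpha\big)\big|_0^2\,d\eta\Big)^{1/2}.
\]
So $\cR_T$ does not depend on $T$. By Green's formula, the solution of \eqref{eq:helm} is characterized by $\langle v_\eta,w\rangle=-\int_{\Gamma_0}\varphi(\eta)F_w((i\eta)^\alpha)\,d\sigma$. A second application of the Hahn--Banach theorem shows that $\xi\in\cR$ if and only if, for some $\varphi\in L^2(\R;L^2(\Gamma_0))$,
\begin{equation}\label{eq:super}
\langle\xi,w\rangle=\int_\R\langle v_\eta,w\rangle\,d\eta\qquad\text{for all }w\in\cE .
\end{equation}

(ii) By the Paley--Wiener theorem for Bergman spaces \cite{DGM}, $\cA(\{\re\zeta>0\})$ consists exactly of the functions $\int_0^\infty e^{-r\zeta}\psi(r)\,dr$ with $\int_0^\infty|\psi|^2r^{-q-1}dr<\infty$. Put
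\[
k(\eta)=(i\eta)^{\alpha/2}=|\eta|^{1/\gamma}e^{\pm i\pi\alpha/4},\qquad\pm\eta>0 .
\]
Substitute $r=|\eta|^{1/\gamma}$ and $\psi(r)=\gamma r^{\gamma-1}c(\pm r^\gamma)$. Since $q+1=\gamma-1$, the spaces $\cA(V_1)$ and $\cA(V_2)$ consist exactly of the functions
\begin{equation}\label{eq:PW}
\int_{\pm\eta>0}c(\eta)e^{-k(\eta)z}\,d\eta,\qquad c\in L^2 .
\end{equation}
The same holds for $V_3$ and $V_4$ with $\ell-z$ in place of $z$. These integrals converge absolutely in $L^1(0,\ell)$. Indeed, $\|e^{-k(\eta)x}\|_{L^1(0,\ell)}\le C(1+|\eta|)^{-\alpha/2}$, which is square integrable because $\alpha>1$.

For $\eta\ne0$ the solutions of \eqref{eq:helm} are
\[
v_\eta(x)=c_0(\eta)e^{-kx}+c_1(\eta)e^{-k(\ell-x)},\qquad\varphi(\eta)=\big(c_0+e^{-k\ell}c_1,\ e^{-k\ell}c_0+c_1\big).
\]
If $c_0,c_1\in L^2(\R)$, then $\varphi\in L^2(\R;\C^2)$. By \eqref{eq:super}, \eqref{eq:PW} and Lemma \ref{le:sep}, every element of $\cA(D)$ is reachable.

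Conversely, let $\varphi=(\varphi_0,\varphi_1)\in L^2(\R;\C^2)$. For $|\eta|\ge1$ we have $|e^{-k\ell}|\le1-c$, so $|c_0|+|c_1|\le C|\varphi|$. By \eqref{eq:PW} and Lemma \ref{le:sep}, $\int_{|\eta|\ge1}v_\eta\,d\eta\in\cA(D)$. For $|\eta|<1$ the entire function
\[
v_\eta(z)=\frac{\varphi_0(\eta)\sinh k(\ell-z)+\varphi_1(\eta)\sinh kz}{\sinh k\ell}
\]
is bounded on $D$ by $C|\varphi(\eta)|$. So $\int_{|\eta|<1}v_\eta\,d\eta$ is bounded and holomorphic in $D$, and it belongs to $\cA(D)$ because $q>-1$.
\end{Proof}

\begin{remark}\rm
The threshold $\frac{T_0}2\tan\theta$ for the inclusion $\cG_a\subset\cR$ is sharp. In the setting of Theorem \ref{th:reach}(ii), inequality \eqref{eq:wave} holds with $T_0=\ell$. For $a<a'<\frac\ell2\tan\theta$, the function
\[
\frac{\sin(\pi x/\ell)}{\cos^2(\pi x/\ell)+\sinh^2(\pi a'/\ell)}
\]
is odd, $2\ell$-periodic and holomorphic in $|\im x|<a'$, so it belongs to $\cG_a$. It has a pole at $\frac\ell2+ia'\in D$, so it is not reachable.
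\end{remark}

\end{document}
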